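\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{teor}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corol}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{state}{Statement}
\newtheorem{remark}{Remark}
\def\proof{\noindent({\sl Proof})\quad}
\def\qed{\hfill$\blacksquare$\par\medskip}
\def\Real{\mathbb R}
\def\Frac{\mathop{\rm Frac}\nolimits}
\def\ds{\dim_{\rm s}}
\def\rs{{\rm s}}

\begin{document}

\title{JACOBI'S BOUND FOR SINGULAR LAGRANGIAN SYSTEMS\\ AND FIELD THEORIES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The number of degrees of freedom of a singular Lagrangian is bounded without
any constant rank or regularity assumption. Jacobi's bound on the order of a
differential system is proved for Euler--Lagrange equations of arbitrary order.
For a smooth time-dependent Lagrangian with deterministic evolution, no family
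of solutions has more parameters than the Jacobi number. For polynomial field
theories, the bound is obtained on every real or complex component, for every
choice of time, and in a form which allows gauge freedom. Finally, a
variational version of Ritt's dimension conjecture is proved: if the
Euler--Lagrange expressions satisfy $\kappa$ independent differential
relations, every solution belongs to a family with $\kappa$ arbitrary functions.
\end{abstract}

\noindent AMS s.\,c.\,(2020): 70H45, 12H05, 34A09, 58A20, 70H50, 70S05.

\tableofcontents

\section{Introduction}

Before a singular Lagrangian can be quantized, one has to know how many degrees
of freedom it has. The usual way to find out is Dirac's constraint algorithm
\cite{Di}, whose geometric form is due to Gotay, Nester and Hinds \cite{GNH}.
De Le\'on, Mar\'\i n-Solano, Marrero, Mu\~noz-Lecanda and Rom\'an-Roy developed
it for time-dependent systems on jet bundles \cite{LMMMR1}, as a preparation
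for field theories \cite{LMMMR2}. These constructions assume that the
constraint sets are manifolds and that several ranks are constant. The
assumptions can fail on the whole of the final constraint set, for instance
when a constraint appears squared. In field theory there is a further
difficulty, since the consistency conditions may be partial differential
equations for the multipliers \cite{DHZ,ST}. For linear theories the count can
be made algebraically \cite{LP}, but the linearization of a nonlinear theory
may have solutions which do not correspond to any true motion.

There is an older approach, which does not require running any algorithm.
Given $n$ equations $E_i=0$ in $n$ unknowns $q_j$, let $a_{ij}$ be the order of
$E_i$ in $q_j$, with $a_{ij}=-\infty$ if $q_j$ is absent. Jacobi \cite{Ja}
asserted that the number of constants of integration is at most
$$
J_n=\max_{\pi\in S_n}\ \sum_{i=1}^n a_{i\pi(i)}\ .
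$$
The question seems to have come from his work on Euler--Lagrange equations (see
\cite[\S 1.2]{Ol}), and the same number underlies the structural analysis of
differential-algebraic equations \cite{Pr}. Ritt observed that the argument was
incomplete and turned the assertion into a conjecture. He also asked whether
$n-\kappa$ equations in $n$ unknowns always leave $\kappa$ arbitrary functions
on each component; this is the dimension conjecture \cite{Ri2}. The two
problems are equivalent \cite{Co,DZ2}, and the first was extended to partial
differential equations by Tomasovic \cite{To}.

Ritt proved the bound for linear systems and for two unknowns, and in general
he obtained the weaker bound $\sum_j\max_i a_{ij}$ \cite{Ri1}. Lando \cite{La}
treated first-order systems, with absent unknowns counted as having order zero.
The other published proofs need a regularity hypothesis which reduces the
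problem to its linearization: see \cite{KMP,Ol} and, for generically reduced
components, \cite{DZ1}. Thus they also leave out the irregular Lagrangians.

In this paper we prove the bound for Euler--Lagrange equations, with no
regularity hypothesis. The results are the following.
\begin{enumerate}
\item
If a $C^\infty$ time-dependent Lagrangian of any order has deterministic
evolution, every family of solutions has at most $J_n$ effective parameters
(Theorem \ref{smooth}).
\item
For a polynomial field theory, consider a component of the set of solutions
with $g$ arbitrary functions of space-time and $h$ further functions of space.
Then $h\le J_{n-g}$, where $J_{n-g}$ is the largest sum of $n-g$ time orders
$a_{ij}$ taken from different rows and columns (Theorem \ref{main}). For $g=0$
this gives the strong form of Jacobi's conjecture for variational systems, in
any number of independent variables.
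\item
If the Euler--Lagrange expressions of a polynomial theory satisfy $\kappa$
independent differential relations, then $g\ge\kappa$ on every component
(Theorem \ref{dimension}).
\end{enumerate}
These statements hold for real solutions, and the last two for complex
solutions as well. The variational hypothesis is essential. The system
$$
\big(q_1^{(r)}\big)^2+\big(q_2^{(r)}\big)^2=0\ ,\qquad q_3=0\ ,\qquad
q_3(q_1+q_2)=0
$$
has $J_3=r$, while its real solutions are deterministic and depend on $2r$
constants. We should also say what is not obtained. The results are bounds, and
not an exact count. In field theory they require a polynomial Lagrangian, and
solutions are understood in the sense of differential algebra.

The proof uses the self-adjointness of the linearized equations in two ways. A
weight is attached to each field, by duality with the maximum defining $J_n$.
Self-adjointness first allows us to write the equations in divergence form with
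respect to these weights, and so to introduce momenta. It then shows that a
field of negative weight is a Lagrange multiplier, whose constraint is either
regular or produces gauge freedom. In this way the little regularity which is
needed is proved, instead of being assumed.

Section 2 treats the constraint algorithm for general first-order systems. The
two consequences of self-adjointness are established in Section 3, and the
momenta are introduced in Section 4. The bounds are proved in Section 5, and
the dimension theorem in Section 6. Section 7 contains examples, and two
appendices collect auxiliary results.

All fields have characteristic zero. The formal adjoint of a linear
differential operator $P$ is denoted by $P^*$. For the basic notions of
differential algebra we refer to \cite{Ko}.

\section{The general case}

\subsection{Statement of the problem}

Let $K$ be a field with commuting derivations $\delta$ (time) and
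$\partial_1,\dots,\partial_m$ (space). One may think of the real rational
functions on space-time; mechanics is the case $m=0$. We write $K\{q\}$ for the
ring of differential polynomials in $q=(q_1,\dots,q_n)$, and $K\langle a\rangle$
for the differential field generated by a tuple $a$.

A subscript s means that only the spatial derivations are used. Thus $F(b)_\rs$
is the field generated over $F$ by $b$ and its spatial derivatives, and
$\ds(b/F)$ is its differential transcendence degree over $F$ with respect to
$\partial_1,\dots,\partial_m$. We omit $F$ when $F=K$. This number is additive
in towers. It counts free functions of space, and for $m=0$ it is the ordinary
transcendence degree.

We fix one of two conventions. In the {\sl complex case}, every differential
field containing $K$ is {\sl admissible}. In the {\sl real case}, $K$ is
formally real (that is, $-1$ is not a sum of squares) and only formally real
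fields are admissible. In both cases, subfields and purely transcendental
extensions of admissible fields are admissible, and this is all we use. A
{\sl solution} of a system is a zero with coordinates in an admissible field.
For instance, real analytic solutions are solutions in the real case. We say
that $a$ is a {\sl specialization} of $b$ if every differential polynomial over
$K$ vanishing at $b$ vanishes at $a$.

Let $g(a)$ be the differential transcendence degree of $K\langle a\rangle$ over
$K$ with respect to all the derivations. By Lemma \ref{increments} (Appendix
B), there is an integer $h(a)\ge0$ such that
\begin{equation}\label{omega}
\omega_a(k):=\ds(a,\delta a,\dots,\delta^ka)=g(a)(k+1)+h(a)
\qquad\mbox{for large }k\ .
\end{equation}
The number $g(a)$ counts arbitrary functions of space-time, that is, gauge
freedom. If $g(a)=0$, then $h(a)$ is the number of free Cauchy data, which is
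twice the number of degrees of freedom in the usual terminology.

\begin{definition}
A solution $a$ is {\rm maximal} if it is not a specialization of a solution $b$
with $g(b)>g(a)$.
\end{definition}

The generic point of any irreducible component of the set of solutions is
maximal. Here a component is given by a prime differential ideal which is
minimal among those containing the equations and having an admissible field of
fractions.

For a system $E_1,\dots,E_n$, let $a_{ij}$ be the largest $k$ such that $E_i$
involves $\delta^kq_j$ or one of its spatial derivatives, and $a_{ij}=-\infty$
if there is none. The {\sl Jacobi number} $J_r$ is the maximum of the sums of
$r$ entries $a_{ij}$ lying in different rows and different columns, with
$J_0=0$.

\begin{state}
Given a maximal solution $a$, with $g=g(a)$, we wish to prove that
$h(a)\le J_{n-g}$.
\end{state}

\subsection{The constraint algorithm}

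Consider a {\sl first-order system} $\Sigma(x,\delta x,u)=0$. By this we mean
that $x$ and $u$ are finite tuples, and that $\Sigma$ is a subset of
${\cal P}=K\{x,\xi,u\}_\rs$, where $\xi$ stands for $\delta x$. Spatial
derivatives of any order are allowed. Let $D\colon K\{x\}_\rs\to{\cal P}$ be
the derivation which extends $\delta$ on $K$, commutes with the $\partial_\mu$,
and sends $x$ to $\xi$.

A prime spatial differential ideal $\mathfrak p\subset{\cal P}$ is
{\sl stable} if $D(\mathfrak p\cap K\{x\}_\rs)\subset\mathfrak p$. This is the
tangency condition. The {\sl initial ideal} of a solution $(x,u)$ is the ideal
of all the elements of ${\cal P}$ vanishing at $(x,\delta x,u)$; it is stable.

The algorithm starts from the minimal spatial differential primes containing
$\Sigma$. A prime $\mathfrak p$ which is not stable is replaced by the minimal
such primes containing $\mathfrak p$ and $D(\mathfrak p\cap K\{x\}_\rs)$. By
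the Ritt--Raudenbush basis theorem this process ends, and every initial ideal
contains one of the resulting stable primes. The next result shows that no
further condition is needed. For $m=0$ it is the realization theorem for
differential kernels (see \cite{La}); compare \cite[IV.17]{Ko} for $m>0$.

\begin{teor}\label{kernel}
Let $\mathfrak p\supset\Sigma$ be stable. Let $B={\cal P}/\mathfrak p$, let $A$
be the image of $K\{x\}_\rs$ in $B$, and let $e=\ds(\xi,u/\Frac A)$. If
$\Frac B$ is admissible, there is a solution $(\hat x,\hat u)$ with initial
ideal $\mathfrak p$ such that:
\begin{enumerate}
\item $g(\hat x,\hat u)\ge e$.
\item Every solution with initial ideal $\mathfrak p$ is a specialization of
$(\hat x,\hat u)$.
\end{enumerate}
\end{teor}
\proof
Since $\mathfrak p$ is stable, $D$ induces a derivation $A\to B$ which commutes
with the $\partial_\mu$. Take $V$ and $b_1,\dots,b_l$ as in Lemma
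\ref{structure}. Choose polynomials $P_i$ over $A[V]$ with $P_i(b_i)=0$ and
$P_i'(b_i)\ne0$, and put $\eta=b_1\prod_iP_i'(b_i)$. Then
$B[1/\eta]=A[V][b_1,\dots,b_l,1/\eta]$. Consider the polynomial ring
$$
{\cal R}=B[1/\eta]\,\big[\,v^{[k]}\ :\ v\in V,\ k\ge1\,\big]
$$
in new indeterminates $v^{[k]}$, and write $v^{[0]}=v$.

Define $\hat\delta=D$ on $A$ and $\hat\delta v^{[k]}=v^{[k+1]}$. The field
$\Frac{\cal R}$ is algebraic over the ring generated by $A$ and the $v^{[k]}$,
$k\ge0$, so $\hat\delta$ extends uniquely to it. Differentiating $P_i(b_i)=0$
shows that $\hat\delta b_i\in{\cal R}$. Hence
$\hat\delta{\cal R}\subset{\cal R}$.

Extend $\partial_\mu$ from $B[1/\eta]$ to ${\cal R}$ by
$\partial_\mu v^{[k]}=\hat\delta^k(\partial_\mu v)$. The derivation
$[\partial_\mu,\hat\delta]$ vanishes on $A$ and on all the $v^{[k]}$, so it is
zero. The derivation $[\partial_\mu,\partial_\nu]$ vanishes on $B$ and commutes
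with $\hat\delta$, so it is zero too. Therefore $\Frac{\cal R}$ is a
differential field. It is purely transcendental over $\Frac B$, hence
admissible. The classes $\hat x,\hat u\in B$ of $x,u$ form a solution with
initial ideal $\mathfrak p$. The set $V$ contains all the spatial derivatives
of $e$ components of $(\xi,u)$, and these $e$ components are differentially
independent by construction. This proves item 1.

A solution with initial ideal $\mathfrak p$ embeds $B$ in a differential field
$M$, in such a way that $D=\delta$ on $A$. Extend the embedding to
$\phi\colon{\cal R}\to M$ by $\phi(v^{[k]})=\delta^kv$. Then
$\phi\hat\delta-\delta\phi$ is a derivation along $\phi$ which vanishes on $A$
and on all the $v^{[k]}$. It vanishes on the $b_i$ because $P_i'(b_i)\neq0$ in
$M$, and so it is zero. It follows that $\phi$ also commutes with the
$\partial_\mu$. This proves item 2.
\qed

\begin{corol}\label{growth}
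If $(x,u)$ is a maximal solution of a first-order system and $g=g(x,u)$, then
$$
\ds(x,u,\delta u,\dots,\delta^ku)\le\ds(x)+g(k+1)\qquad(k\ge0)\ .
$$
\end{corol}
\proof
Let $y=(\delta x,u)$. By Theorem \ref{kernel} and maximality,
$\ds(y/K(x)_\rs)\le g$. By Lemma \ref{increments}, adjoining successively
$\delta y,\dots,\delta^ky$ raises $\ds$ by at most $g$ at each step.
\qed

\section{Lagrangian formalism}

\subsection{General description of Lagrangian systems}

In this Section and the next we work in either of two settings.
\begin{description}
\item[(P)] The Lagrangian $L$ belongs to $R=K\{q\}$.
\item[(S)] We have $m=0$ and $\delta$ is the total time derivative. The
Lagrangian belongs to the ring $R$ of germs, at a fixed infinite jet, of
$C^\infty$ functions of $t$ and finitely many $\delta^kq_j$. All statements are
then local around this jet.
\end{description}
The Euler--Lagrange expressions are
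\begin{equation}\label{EL}
E_j=\sum_k(-\delta)^kL_{j,k}\ ,\qquad
L_{j,k}=\sum_\alpha(-\partial)^\alpha
\frac{\partial L}{\partial(\partial^\alpha\delta^kq_j)}\ .
\end{equation}
They do not change when a total divergence is added to $L$. Let $\ell_{ij}$ be
the linearization of $E_i$ with respect to $q_j$. The Helmholtz conditions
\cite[Ch.~5]{Ov} state that
\begin{equation}\label{helm}
\ell_{ij}^*=\ell_{ji}\ .
\end{equation}
In particular, the matrix $(a_{ij})$ is symmetric.

\begin{definition}
A {\rm system of weights} for $L$ is a tuple $s\in(\frac12\mathbb Z)^n$ such
that $a_{ij}\le s_i+s_j$ for all $i,j$. The {\rm weight} of
$\partial^\alpha\delta^kq_j$ is $k-s_j$, and $R_w\subset R$ is the ring of
functions which involve only variables of weight at most $w$.
\end{definition}

The condition on $s$ says that $E_i\in R_{s_i}$. Weights may be negative, and
they need not be the orders of $L$ in the $q_j$. We write $s_*=\min_js_j$. By
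Lemma \ref{weights} (Appendix A), there are systems of weights which bring
$2\sum_js_j-2gs_*$ down to $J_{n-g}$.

If $f$ involves a variable of maximal weight, then $\delta f$ involves its time
derivative. Therefore
\begin{equation}\label{raise}
f\in R_w\quad\Longleftrightarrow\quad\delta^kf\in R_{w+k}\ .
\end{equation}

\subsection{The equations in divergence form}

The following is a weighted version of the classical reduction of a Lagrangian
to minimal order (see \cite{AD}).

\begin{prop}\label{divergence}
If $s$ is a system of weights with $s_*\ge0$, there are $A_{ik}\in R_{1/2}$
such that
$$
E_i=\sum_{k=0}^{\lfloor s_i\rfloor}(-\delta)^kA_{ik}\ .
$$
\end{prop}
\proof
Suppose that $L\in R_w$, with $w\in\frac12\mathbb Z$ and $w\ge\frac12$. For the
indices $j$ such that $s_j+w$ is an integer, put
$$
v_j=\delta^{s_j+w}q_j\ ,\qquad\theta_j=L_{j,s_j+w}\ .
$$
Only such indices occur in the next two paragraphs. The $v_j$ and their spatial
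derivatives are the variables of weight $w$. In (\ref{EL}), the terms with
$k<s_j+w$ belong to $R_{s_j+2w-1}$, and so does $E_j\in R_{s_j}$. By
(\ref{raise}),
\begin{equation}\label{theta}
\theta_j\in R_{w-1}\ .
\end{equation}

Assume now that $w\ge1$. By (\ref{theta}), the spatial Euler derivatives of
$L-\sum_j\theta_jv_j$ with respect to the $v_j$ vanish. In setting (S), this
function is thus independent of $v$. In setting (P), Euler's identity shows
that each of its homogeneous parts of positive degree in $v$ is a spatial
divergence. Hence we may suppose that
$$
L=\sum_j\theta_jv_j+L_0\ ,\qquad L_0\in R_{w-1/2}\ .
$$
Let $y_j=\delta^{s_j+w-1}q_j$, and let $\theta_{jk}$ be the spatial operator
which linearizes $\theta_j$ with respect to $y_k$. Modulo $R_{w-1/2}$ we have
$$
\delta\theta_j\equiv\sum_k\theta_{jk}v_k\ ,\qquad
L_{j,s_j+w-1}\equiv\sum_k\theta_{kj}^*v_k\ .
$$
Substituting in (\ref{EL}) gives
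$$
E_j\equiv(-\delta)^{s_j+w-1}\sum_k(\theta_{kj}^*-\theta_{jk})v_k
\qquad\mbox{modulo }R_{s_j+2w-3/2}\ .
$$
Since $w\ge1$, the left side belongs to $R_{s_j+2w-3/2}$. By (\ref{raise}), the
sum on the right has no variable of weight $w$, so
$\theta_{kj}^*=\theta_{jk}$. These are the Helmholtz conditions for $\theta$ in
the variables $y$. Hence $\theta_j$ is the spatial Euler derivative, with
respect to $y_j$, of some $\Theta\in R_{w-1}$. In (P) one takes
$\Theta=\int_0^1\sum_jy_j\theta_j(\tau y)\,d\tau$, and in (S) one uses the
Poincar\'e lemma. Up to a spatial divergence, $L-\delta\Theta$ belongs to
$R_{w-1/2}$.

Repeating this step, we may suppose that $L\in R_{1/2}$. If $s_i$ is an
integer, take $A_{ik}=L_{i,k}$. Otherwise, (\ref{EL}) has one further term,
with $k=s_i+\frac12$, and its coefficient $\theta_i$ belongs to $R_{-1/2}$ by
(\ref{theta}). It is absorbed by taking
$A_{i,\lfloor s_i\rfloor}=L_{i,\lfloor s_i\rfloor}-\delta\theta_i$, and
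$A_{ik}=L_{i,k}$ for smaller $k$.
\qed

\subsection{Fields of negative weight}

Let $s$ be any system of weights, and let $N=\{i: s_i<0\}$.

\begin{prop}\label{multipliers}
\begin{enumerate}
\item
The $E_i$, $i\in N$, do not involve the $q_j$, $j\in N$.
\item
Let $a$ be a solution, and let $P_i$, $i\in N$, be linear differential
operators such that $\sum_{i\in N}P_i\circ\ell_{ij}(a)=0$ for all $j$. Then
replacing $a_i$ by $a_i+P_i^*\varepsilon$, for $i\in N$, gives a solution for
every $\varepsilon$. In setting {\rm(S)}, $\varepsilon$ is assumed to be small
enough for the jets to stay in the domain.
\end{enumerate}
\end{prop}
\proof
For $i,j\in N$ we have $a_{ij}\le s_i+s_j<0$, which proves item 1. By
(\ref{helm}), for $i\in N$ and any $j$, the coefficients of
$\ell_{ji}=\ell_{ij}^*$ do not involve the fields of negative weight. Thus each
$E_j$ is an affine function of these fields and their derivatives. Its value
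changes by
$$
\sum_{i\in N}\ell_{ji}(a)P_i^*\varepsilon=
\Big(\sum_{i\in N}P_i\circ\ell_{ij}(a)\Big)^*\varepsilon=0\ .
$$
\qed

\section{Hamiltonian formalism}

Let $s$ be a system of weights, and define
$$
\sigma_j=\max(0,-\lfloor s_j\rfloor)\ ,\qquad
|\sigma|=\sum_j\sigma_j\ ,\qquad
\nu=\max(0,\lfloor s_*\rfloor)\ ,\qquad
d_j=\lceil s_j\rceil+\sigma_j+\nu\ .
$$
We replace the multipliers by their primitives. That is, we introduce unknowns
$\tilde q_j$ with $q_j=\delta^{\sigma_j}\tilde q_j$, and abbreviate this as
$q=\delta^\sigma\tilde q$. In setting (S) we fix a jet of $\tilde q$ over the
given jet of $q$.

\begin{prop}\label{hamilton}
There is a first-order system in unknowns $(x,u)$, where $x$ has
$$
p=2\sum_js_j+2|\sigma|
$$
components, with the following properties.
\begin{enumerate}
\item
Its solutions correspond bijectively to the $\tilde q$ such that
$\delta^\sigma\tilde q$ solves the Euler--Lagrange equations. Under this
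correspondence $u_j=\delta^{d_j}\tilde q_j$, and the components of $x$ are the
$\delta^l\tilde q_j$, $l<d_j$, and certain differential functions of $\tilde q$.
\item
The functions
\begin{equation}\label{phi}
\varphi_{ik}=\delta^kE_i\qquad(i\in N,\ 0\le k<\sigma_i)
\end{equation}
involve no fields other than $x$ and its spatial derivatives.
\end{enumerate}
\end{prop}
\proof
The Lagrangian $\tilde L(\tilde q)=L(\delta^\sigma\tilde q)$ has
Euler--Lagrange expressions $\tilde E_i=(-\delta)^{\sigma_i}E_i$. Put
$\tilde s_j=s_j+\sigma_j\ge0$. The substitution preserves the weight of each
variable, so $\tilde s$ is a system of weights for $\tilde L$. Apply
Proposition \ref{divergence}, and move $\nu$ time derivatives onto the
coefficients. With $c_i=\lfloor\tilde s_i\rfloor-\nu\ge0$, we obtain
$$
\tilde E_i=\sum_{k=0}^{c_i}(-\delta)^kA_{ik}\ ,
$$
where the new $A_{ik}$ have weight at most $\nu+\frac12$. Hence they have time
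order at most $d_j$ in $\tilde q_j$.

Let $x$ consist of variables $x_{jl}$, $0\le l<d_j$, and momenta $p_{ik}$,
$1\le k\le c_i$. Their number is $\sum_j(c_j+d_j)=2\sum_j\tilde s_j=p$. Put
$x_{jd_j}=u_j$ and $p_{i0}=p_{i,c_i+1}=0$, and write $x_{jl}$ in place of
$\delta^l\tilde q_j$ in all functions. The system is
\begin{align*}
\delta x_{jl}&=x_{j,l+1}&&(0\le l<d_j)\ ,\\
p_{ik}+\delta p_{i,k+1}&=A_{ik}&&(0\le k\le c_i)\ ,\\
E_i&=0&&(i\in N)\ .
\end{align*}
For $i\in N$ and $k<\sigma_i$, the function $\delta^kE_i$ has weight at most
$\tilde s_i-1\le-\frac12$. So it involves only $\delta^l\tilde q_j$ with
$l<d_j$. This proves item 2, and shows that the last line is of the required
form. The second line determines the momenta and is then equivalent to
$\tilde E_i=0$. For $i\notin N$ this is the equation $E_i=0$, and for $i\in N$
it follows from the last line. This proves item 1.
\qed

\section{The number of degrees of freedom}

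\subsection{Mechanical systems}

Let $L$ be a $C^\infty$ function on an open set of a jet bundle, of any order,
of $\Real\times\Real^n\to\Real$. Solutions are now $C^\infty$ curves, and
$a_{ij}$ is the largest $k$ such that $\partial E_i/\partial(\delta^kq_j)$ does
not vanish identically.

\begin{definition}
The system is {\rm deterministic} if two solutions on an interval which agree
on a nonempty open subinterval are equal. A smooth family $q(t,c)$ of
solutions, with $c$ in an open set of $\Real^h$, is {\rm effective} if, for
some $r$ and some $t$, the map $c\mapsto j^r_tq(\cdot,c)$ is an immersion at
some point.
\end{definition}

Determinism is the absence of gauge freedom in Dirac's sense.

\begin{teor}\label{smooth}
If the Euler--Lagrange equations of $L$ are deterministic, every effective
family of solutions has $h\le J_n$ parameters. In particular, there are no
solutions if $J_n=-\infty$.
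\end{teor}
\proof
By Lemma \ref{weights}, it suffices to prove that $h\le2\sum_js_j$ for every
system of weights. We restrict $(t,c)$ to an open set on which the immersion
condition holds.

{\bf First step}: {\sl the constraints (\ref{phi}) are independent somewhere.}
Fix a member $a$ of the family. Suppose that the differentials of the
$\varphi_{ik}$ with respect to the jet variables are dependent at all points of
$a$. On a time interval where their rank is constant, they satisfy a linear
relation with smooth coefficients $P_{ik}(t)$, not all zero. The operators
$P_i=\sum_kP_{ik}\delta^k$ then satisfy $\sum_iP_i\circ\ell_{ij}(a)=0$. Choose
a small $\varepsilon$, with small compact support, such that
$P^*\varepsilon\ne0$. Proposition \ref{multipliers} gives a second solution
which agrees with $a$ outside the support. This contradicts determinism. So the
$|\sigma|$ differentials are independent at some point $(t_0,c_0)$, and we work
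near that point.

{\bf Second step}: {\sl the state.}
Integrating the components of negative weight, with arbitrary constants, we
obtain an effective family $\tilde q(t,\tilde c)$ with $h+|\sigma|$ parameters.
Apply Proposition \ref{hamilton} at one of its jets, and consider the maps
$$
\Phi(t,\tilde c)=(t,x)\ ,\qquad\Psi(t,\tilde c)=(t,x,\delta x,u)\ .
$$
On a smaller open set both have constant rank, and their images $C$ and $W$ are
submanifolds. The projection $W\to C$ is a submersion. The $\varphi_{ik}$
vanish on $C$, so by the first step
\begin{equation}\label{dimC}
\dim C\le1+p-|\sigma|=1+2\sum_js_j+|\sigma|\ .
\end{equation}

{\bf Third step}: {\sl the state determines the motion.}
Suppose that $\dim W>\dim C$. Take coordinates $(t,y)$ on $C$ and $(t,y,v)$ on
$W$. At each point of $W$ the first-order equations hold, and the vector
$(1,\delta x)$ is tangent to $C$. Write the latter as $(1,f(t,y,v))$. Then
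every solution of the control system $\dot y=f(t,y,v)$ solves the first-order
system. Take a member $(y(t),v(t))$ of the family. Add to $v$ a small smooth
function which vanishes exactly for $t\le t_1$, and solve for $y$ with the same
past. For a small enough perturbation the jets stay in the region where
Proposition \ref{hamilton} applies. We obtain two different curves $\tilde q$
with the same past. Because their pasts agree, the curves
$\delta^\sigma\tilde q$ are also different. This contradicts determinism.

Hence $\dim W=\dim C$, and locally $\delta x$ and $u$ are smooth functions on
$C$. By differentiation, so are all the time derivatives of $\tilde q$ along
the family. As the family is effective, $1+h+|\sigma|\le\dim C$. The result
follows from (\ref{dimC}).
\qed

\begin{corol}
Let $L$ be a deterministic first-order Lagrangian on the jet bundle $J^1E$ of a
fibered manifold over the time axis. Let $S\subset J^1E$ be a submanifold
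carrying a tangent second-order vector field which solves the Euler--Lagrange
equations, such as the final constraint submanifolds of \cite{LMMMR1}. Then
$\dim S\le J_n+1$, where $J_n$ is computed in any adapted chart meeting $S$.
\end{corol}
\proof
The integral curves starting on a time slice of $S$ form an effective family
with $\dim S-1$ parameters.
\qed

\subsection{Field theories}

We return to setting (P), in either the real or the complex case. Nothing is
assumed about the direction of $\delta$, which may be characteristic.

\begin{teor}\label{main}
Let $L\in K\{q_1,\dots,q_n\}$, and let $a$ be a maximal solution of its
Euler--Lagrange equations, for instance the generic point of a component. With
$g=g(a)$, we have
$$
h(a)\le J_{n-g}\ .
$$
\end{teor}
\proof
By Lemma \ref{weights}, it suffices to prove that
\begin{equation}\label{goal}
h(a)\le2\sum_js_j-2gs_*
\end{equation}
for every system of weights.

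{\bf First step}: {\sl at most $g$ multipliers are irregular.}
Let ${\cal D}$ be the ring of linear differential operators over
$K\langle a\rangle$. Choose $N_1\subset N$ maximal such that the rows
$\ell_i=(\ell_{ij}(a))_j$, $i\in N_1$, are left independent over ${\cal D}$.
For each $\alpha\in N\setminus N_1$ there is a relation
$\sum_iP^\alpha_i\ell_i=0$, supported on $N_1\cup\{\alpha\}$, with
$P^\alpha_\alpha\ne0$. The columns $(P^\alpha)^*$, completed by zeros, are
right independent. By Proposition \ref{multipliers},
$a+\sum_\alpha(P^\alpha)^*\varepsilon_\alpha$ is a solution for indeterminate
$\varepsilon_\alpha$. Lemma \ref{linear} and the maximality of $a$ give
$|N\setminus N_1|\le g$. Put $f=\sum_{i\in N_1}\sigma_i$. Since
$\max_j\sigma_j=\nu-\lfloor s_*\rfloor$, we obtain
\begin{equation}\label{lost}
|\sigma|-f\le g\,(\nu-\lfloor s_*\rfloor)\ .
\end{equation}

{\bf Second step}: {\sl the state.}
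Adjoin to $K\langle a\rangle$ spatial differential indeterminates $z_{jl}$,
$0\le l<\sigma_j$, with $\delta z_{jl}=z_{j,l+1}$ and $z_{j\sigma_j}=a_j$. This
extension is purely transcendental, and $\tilde a_j=z_{j0}$ satisfies
$\delta^\sigma\tilde a=a$. Let $(x,u)$ be the corresponding solution of the
system of Proposition \ref{hamilton}.

Any solution of that system is differentially algebraic over the solution of
the Euler--Lagrange equations which it induces, so the two have the same $g$.
The passage from the first to the second preserves specializations. Therefore
$(x,u)$ is maximal and $g(x,u)=g$.

The differential of $\partial^\alpha\varphi_{ik}$ at $a$ is represented by the
row $\partial^\alpha\delta^k\circ\ell_i$. For $i\in N_1$, all these rows are
linearly independent. By Lemma \ref{count}, $\ds(x)\le p-f$. Corollary
\ref{growth} now gives
\begin{equation}\label{upper}
\ds(x,u,\dots,\delta^ku)\le2\sum_js_j+2|\sigma|-f+g(k+1)\ .
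\end{equation}

{\bf Third step}: {\sl comparison with $\omega_a$.}
The field generated by the tuple in (\ref{upper}) contains $\delta^l\tilde a_j$
for $l\le k+d_j$. Put $\beta=\min_j(d_j-\sigma_j)=\lceil s_*\rceil+\nu$. For
large $k$, this field contains $\delta^la$ for $l\le k+\beta$. It also contains
the $|\sigma|$ elements $z_{jl}$, which are spatially independent over
$K\langle a\rangle$. By (\ref{omega}),
$$
\ds(x,u,\dots,\delta^ku)\ge g(k+\beta+1)+h(a)+|\sigma|\ .
$$
Combining this with (\ref{upper}) and (\ref{lost}), we conclude that
$$
h(a)\le2\sum_js_j+|\sigma|-f-g\beta
\le2\sum_js_j-g\big(\lfloor s_*\rfloor+\lceil s_*\rceil\big)\ .
$$
As $s_*\in\frac12\mathbb Z$, this is (\ref{goal}).
\qed

In the presence of gauge freedom, call an element of $K\langle a\rangle$ an
{\sl observable} if it is differentially algebraic over $K$. These are the
quantities whose evolution involves no arbitrary function of space-time.

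\begin{corol}
At a maximal solution there are at most $J_{n-g}$ spatially independent
observables.
\end{corol}
\proof
Let $b_1,\dots,b_l$ be such observables. They lie in
$K(a,\dots,\delta^ka)_\rs$ for large $k$. A differential transcendence basis
chosen among the $a_j$ remains differentially independent over
$K\langle b\rangle$. So $\omega_a(k)\ge l+g(k+1)$, and $l\le h(a)$.
\qed

We also obtain the bound in covariant form. If $g(a)=0$, the transcendence
degree of the derivatives of $a$ of total order at most $k$ equals
$\mu(a)\,k^m/m!+o(k^m)$, for an integer $\mu(a)\ge0$. This integer does not
depend on a choice of time.

\begin{corol}
If $a$ is maximal and $g(a)=0$, then $\mu(a)$ is at most the Jacobi number
$J_n$ of the matrix of total orders of the Euler--Lagrange equations.
\end{corol}
\proof
Suppose that $\mu(a)>0$. By \cite[II.13, Theorem 7]{Ko}, after a linear change
of the derivations with constant coefficients, $K\langle a\rangle$ has spatial
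differential transcendence degree $\mu(a)$; that is, $h(a)=\mu(a)$. The change
preserves the $E_i$ and their total orders, which bound the time orders. Hence
Theorem \ref{main} applies. If $\mu(a)=0$, that theorem gives
$J_n\ge h(a)\ge0$.
\qed

\begin{remark}
{\rm Let $(a_{ij})$ be symmetric with even finite diagonal entries, and suppose
that a finite $J_n$ is attained by an involution $\pi$. The Lagrangian
$\sum_{i\le\pi(i)}q_i\,\delta^{a_{i\pi(i)}}q_{\pi(i)}$ has orders at most
$a_{ij}$, and its generic solution has $g=0$ and $h=J_n$. So the bound is
optimal for all such matrices.}
\end{remark}

\section{Relations among the equations and gauge freedom}

Since $h(a)\ge0$, Theorem \ref{main} shows that $J_{n-g}\ne-\infty$. This is a
lower bound for $g$, but it depends on the coordinates. We now give a stronger
one, which is invariant under linear changes of the fields. Let $n-\kappa$ be
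the differential transcendence degree of $K\langle E_1,\dots,E_n\rangle$ over
$K$. Equivalently \cite{Jo}, $\kappa$ is the corank of the operator $\ell$ at a
generic field, off shell. The relations among the $E_i$ may be nonlinear, and
the associated gauge generators may vanish on every solution. Identity
(\ref{GN}) below is the variational analogue of the identity of Gordan and
Noether for forms with vanishing Hessian \cite{GN}.

\begin{teor}\label{dimension}
Let $L\in K\{q_1,\dots,q_n\}$, and let $a$ be any solution. There are a purely
transcendental differential extension $M$ of $K\langle a\rangle$ and an
$n\times\kappa$ matrix $Q$ of linear differential operators over $M$, with
right independent columns, such that $a+Q\varepsilon$ is a solution for
arbitrary $\varepsilon_1,\dots,\varepsilon_\kappa$. Consequently, $g\ge\kappa$
on every real or complex component.
\end{teor}
\proof
Renumber so that $E_1,\dots,E_{n-\kappa}$ are a differential transcendence
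basis. For each $\alpha>n-\kappa$, choose a relation
$G_\alpha(E_1,\dots,E_{n-\kappa},E_\alpha)=0$ whose linearization in the last
argument is nonzero at $E$; a relation of minimal rank will do. Let $P(q)$ be
the adjoint of the linearization of $(G_\alpha)$ at $E(q)$. It is an
$n\times\kappa$ matrix whose lower block is diagonal with nonzero entries. Its
coefficients are differential polynomials in the $E_i$. Linearizing the
identities $G_\alpha(E(q))=0$ gives $P^*\ell=0$, so $\ell P=0$ by (\ref{helm}).

Let ${\bf v}$ be the derivation of $K\{q,\varepsilon\}$ over $K\{\varepsilon\}$
which commutes with $\delta$ and the $\partial_\mu$, and sends $q$ to
$P\varepsilon$. Then ${\bf v}E=\ell P\varepsilon=0$. Hence ${\bf v}$ kills the
coefficients of $P$, and ${\bf v}^2q=0$. By Taylor's formula,
\begin{equation}\label{GN}
E(q+P(q)\varepsilon)=\sum_j\frac{1}{j!}\,{\bf v}^jE=E(q)\ .
\end{equation}

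The rank of $P$ may drop at $a$, so we pass to a limit. Let
$M=K\langle a\rangle\langle y_1,\dots,y_n\rangle$, with $y$ differential
indeterminates, and let $\tau$ be a transcendental constant. Let ${\cal D}$ be
the ring of linear differential operators over $M$, and ${\cal S}$ its skew
field of fractions. The substitution $q=a+\tau y$ is injective on $K\{q\}$.
Thus $Q_\tau=P(a+\tau y)$ is a matrix over ${\cal D}[\tau]$ whose columns are
right independent over ${\cal S}[\tau]$, and
\begin{equation}\label{arc}
E(a+\tau y+Q_\tau\varepsilon)=E(a+\tau y)\ .
\end{equation}

Suppose that $Q_0T=0$ for a column $T\in{\cal D}^\kappa$ with $T_j\ne0$.
Replace the $j$th column of $Q_\tau$ by $\tau^{-1}Q_\tau T$, which is again
polynomial in $\tau$. The columns remain independent. Identity (\ref{arc})
still holds, because the change amounts to a linear substitution in
$\varepsilon$. The right ${\cal S}[\tau]$-module generated by the columns
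contains the previous one, since $T_j$ is invertible in ${\cal S}$. It is
strictly larger, since $\tau^{-1}T_j\notin{\cal S}[\tau]$. As
${\cal S}[\tau]^n$ is a Noetherian module, after finitely many replacements the
columns of $Q_0$ are right independent.

Setting $\tau=0$ in (\ref{arc}) gives $E(a+Q_0\varepsilon)=0$, and we take
$Q=Q_0$. The last assertion follows from Lemma \ref{linear}.
\qed

\section{Examples}

\subsection{Example 1}

Let $r\ge2$, and consider the mechanical Lagrangian
$$
L=\tfrac12\dot x^2+\tfrac13u^3+xu^2y^{(r)}+\lambda y\ .
$$
With the unknowns ordered as $(x,u,y,\lambda)$, the matrix of orders is
$$
\begin{pmatrix}
2&0&r&-\infty\\ 0&0&r&-\infty\\ r&r&-\infty&0\\ -\infty&-\infty&0&-\infty
\end{pmatrix}.
$$
Here $J_4=2$, with weights $s=(1,0,r,-r)$, while Ritt's bound is $3r$. The
solutions are $\ddot x=0$, $u=y=\lambda=0$, so Jacobi's bound is attained. The
linearization of $E_u=u^2+2xuy^{(r)}$ vanishes at every solution. The
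linearized equations thus have an arbitrary function, and the component is not
generically reduced.

\subsection{Example 2}

For any smooth function $v$, take
$$
L=\lambda(\dot y-v(y))+w\lambda^2+\tfrac13w^3\ .
$$
Since $E_w=\lambda^2+w^2$, the real solutions are $\lambda=w=0$,
$\dot y=v(y)$. The system is deterministic, with $h=1$ and $J_3=2$. Its space
of motions has odd dimension, and so it carries no symplectic form. Theorem
\ref{smooth} therefore covers systems for which Dirac's reduction does not
yield a phase space.

\subsection{Example 3}

Let $m=3$, and let $L=-\frac14F_{\mu\nu}F^{\mu\nu}+U(A)$, where $U$ is any
polynomial in the components of the one-form $A$. The time orders satisfy
$a_{00}\le0$, $a_{0i}\le1$ and $a_{ij}\le2$, for $i,j=1,2,3$. Hence
$s=(0,1,1,1)$ is a system of weights, and (\ref{goal}) gives $h\le6$. There are
at most three degrees of freedom on every real or complex branch, however
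degenerate $U$ is along it. The same conclusion holds for every polynomial
vector theory whose equations obey these inequalities.

\subsection{Example 4}

Let $L=q_1\dot q_4^2+q_2\dot q_4\dot q_5+q_3\dot q_5^2$. Then $E_1E_3=E_2^2$,
so $\kappa\ge1$. The generator $(E_3,-2E_2,E_1,0,0)$ associated with this
relation vanishes on every solution. After a generic linear change of the
$q_j$, all the $a_{ij}$ are finite, and the matrix of orders no longer detects
the degeneracy. Theorem \ref{dimension} still gives gauge freedom at every
solution.

\section*{Appendices}
\appendix

\section{Weights of symmetric matrices}

Egerv\'ary's theorem \cite{Eg} states that, for a square integer matrix
$(b_{ij})$, there are integers $c_i,d_j$ with $b_{ij}\le c_i+d_j$ and
$\sum_i(c_i+d_i)=\max_\pi\sum_ib_{i\pi(i)}$.

\begin{lem}\label{weights}
Let $(a_{ij})$ be a symmetric $n\times n$ matrix with entries in
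$\mathbb N\cup\{-\infty\}$, and let $0\le g\le n$. For every integer
$\Lambda\ge J_{n-g}$ there is $s\in(\frac12\mathbb Z)^n$ such that
$$
a_{ij}\le s_i+s_j\ ,\qquad2\sum_js_j-2gs_*\le\Lambda\ .
$$
\end{lem}
\proof
Border the matrix with $g$ rows and $g$ columns, putting $-\infty$ in the new
$g\times g$ corner and $0$ in the other new entries. The result is symmetric,
and its largest transversal sum is $J_{n-g}$. Replace $-\infty$ by a negative
integer of large enough absolute value, so that the largest transversal sum is
at most $\Lambda$. Apply Egerv\'ary's theorem and put $s_i=(c_i+d_i)/2$. By
symmetry, $s_i+s_j$ bounds the entry $(i,j)$, and the sum of all the $2s_i$ is
at most $\Lambda$. Each of the $g$ new indices $\alpha$ satisfies
$s_\alpha+s_j\ge0$ for $j\le n$; that is, $s_\alpha\ge-s_*$.
\qed

\section{Auxiliary results}

\begin{lem}\label{increments}
\begin{enumerate}
\item
Let $F$ be a subfield of a differential field, stable under the
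$\partial_\mu$. Let $y$ be a finite tuple such that
$\delta F\subset F'=F(y)_\rs$. Then $\ds(\delta y/F')\le\ds(y/F)$.
\item
Formula (\ref{omega}) holds, with $h(a)\ge0$.
\end{enumerate}
\end{lem}
\proof
Let $y_1,\dots,y_e$ be a spatial transcendence basis over $F$. Each other $y_j$
satisfies a spatial differential equation over $F(y_1,\dots,y_e)_\rs$ with
nonzero separant. Applying $\delta$ gives a nontrivial linear spatial equation
for $\delta y_j$ over $F'(\delta y_1,\dots,\delta y_e)_\rs$. This proves item 1.

It follows that the increments of $\omega_a$, starting from $\omega_a(-1)=0$,
do not increase. So $\omega_a(k)=\gamma(k+1)+h$ for large $k$, with $h\ge0$. If
$a_1,\dots,a_g$ is a differential transcendence basis, then $\gamma\ge g$. For
each other $a_j$, take an equation over $K\langle a_1,\dots,a_g\rangle$ of
least time order $l$. It makes $\delta^la_j$ spatially algebraic over the lower
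time derivatives of $a_j$ and finitely many time derivatives of the basis.
Applying $\delta$ repeatedly, as above, gives $\omega_a(k)\le gk+{\rm const}$.
Hence $\gamma=g$.
\qed

The next lemma is a form of a standard structure theorem (see \cite{Tr}).

\begin{lem}\label{structure}
Let $A\subset B$ be spatial differential domains, with $B$ generated over $A$
by a finite tuple $y$ and its spatial derivatives. Let $e=\ds(y/\Frac A)$.
There are a set $V\subset B$, algebraically independent over $\Frac A$, and
elements $b_1\ne0,b_2,\dots,b_l$ of $B$, algebraic over $A[V]$, such that
$$
B\subset A[V][b_1,\dots,b_l,1/b_1]\ .
$$
Moreover, $V$ contains all the spatial derivatives of $e$ components of $y$.
\end{lem}
\proof
Put in $V$ all the derivatives of a spatial transcendence basis chosen among
the components of $y$, and let $A'$ be the ring they generate over $A$. Choose
an orderly ranking of the derivatives of the remaining components. Call such a
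derivative {\sl principal} if it is algebraic over the ring generated by $A'$
and the lower derivatives. Add all the non-principal derivatives to $V$, which
remains algebraically independent.

A principal derivative $w$ is a simple root of a polynomial with coefficients
in that ring. Let $S_w\ne0$ be the value at $w$ of the derivative of this
polynomial. For $\alpha\ne0$, differentiation shows that
$S_w\,\partial^\alpha w$ is a polynomial over $A'$ in derivatives lower than
$\partial^\alpha w$. By Dickson's lemma, all principal derivatives are
derivatives of finitely many of them, $b_2,\dots,b_l$. Put
$b_1=\prod_{i\ge2}S_{b_i}$. The assertions follow by induction on the ranking.
\qed

\begin{lem}\label{linear}
Let $M\supset K\langle a\rangle$ be admissible. Let $Q$ be an $n\times k$
matrix of linear differential operators over $M$ with right independent
columns, and let $\varepsilon$ be a $k$-tuple of differential indeterminates.
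Then $b=a+Q\varepsilon$ lies in an admissible field, $a$ is a specialization of
$b$, and $g(b)\ge k$.
\end{lem}
\proof
The field $M\langle\varepsilon\rangle$ is purely transcendental over $M$, and
$\varepsilon\mapsto0$ specializes $b$ to $a$. The operators form an Ore domain,
and $Q$ has a left inverse over its skew field of fractions. Clearing
denominators, $TQ=t\cdot{\rm Id}$ for an operator matrix $T$ and an operator
$t\ne0$. So $\varepsilon$ is differentially algebraic over $M\langle b\rangle$.
Therefore $b$ has differential transcendence degree $k$ over $M$, and at least
$k$ over $K$.
\qed

\begin{lem}\label{count}
Let a $p$-tuple $x$ be a zero of $f$ spatial differential polynomials over $K$.
Suppose that the differentials at $x$ of these polynomials and of all their
spatial derivatives are linearly independent. Then $\ds(x)\le p-f$.
\end{lem}
\proof
Let $c$ bound the orders of the polynomials. The derivatives of $x$ of order at
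most $l+c$ satisfy $f\binom{l+m}{m}$ algebraic equations with independent
differentials. Estimating their transcendence degree from below and from above,
$$
\ds(x)\binom{l+c+m}{m}\le p\binom{l+c+m}{m}-f\binom{l+m}{m}\ .
$$
The result follows by letting $l\to\infty$.
\qed

\begin{thebibliography}{99}
\small

\bibitem{AD}
I.M. Anderson, T. Duchamp, ``On the existence of global variational
principles'', {\sl Amer. J. Math.} {\bf 102} (1980) 781--868.

\bibitem{Co}
R.M. Cohn, ``Order and dimension'', {\sl Proc. Amer. Math. Soc.} {\bf 87}
(1983) 1--6.

\bibitem{DHZ}
F. D'Ambrosio, L. Heisenberg, S. Zentarra, ``Hamiltonian analysis of
$f(\mathbb Q)$ gravity and the failure of the Dirac--Bergmann algorithm for
teleparallel theories of gravity'', arXiv:2308.02250.

\bibitem{Di}
P.A.M. Dirac, {\sl Lectures on Quantum Mechanics}, Yeshiva University, New
York, 1964.

\bibitem{DZ1}
T. Dupuy, D. Zureick-Brown, ``The Jacobi bound conjecture for generically
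reduced differential schemes'', arXiv:2603.17991.

\bibitem{DZ2}
T. Dupuy, D. Zureick-Brown, ``The dimension conjecture implies the Jacobi bound
conjecture'', arXiv:2603.17992.

\bibitem{Eg}
J. Egerv\'ary, ``Matrixok kombinatorius tulajdons\'agair\'ol'', {\sl Mat. Fiz.
Lapok} {\bf 38} (1931) 16--28.

\bibitem{GN}
P. Gordan, M. Noether, ``Ueber die algebraischen Formen, deren Hesse'sche
Determinante identisch verschwindet'', {\sl Math. Ann.} {\bf 10} (1876)
547--568.

\bibitem{GNH}
M.J. Gotay, J.M. Nester, G. Hinds, ``Presymplectic manifolds and the
Dirac--Bergmann theory of constraints'', {\sl J. Math. Phys.} {\bf 19} (1978)
2388--2399.

\bibitem{Ja}
C.G.J. Jacobi, ``De investigando ordine systematis aequationum differentialium
vulgarium cujuscunque'', {\sl J. Reine Angew. Math.} {\bf 64} (1865) 297--320.

\bibitem{Jo}
J. Johnson, ``K\"ahler differentials and differential algebra'', {\sl Ann. of
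Math.} {\bf 89} (1969) 92--98.

\bibitem{Ko}
E.R. Kolchin, {\sl Differential Algebra and Algebraic Groups}, Academic Press,
New York, 1973.

\bibitem{KMP}
M.V. Kondratieva, A.V. Mikhalev, E.V. Pankratiev, ``Jacobi's bound for
independent systems of algebraic partial differential equations'', {\sl Appl.
Algebra Engrg. Comm. Comput.} {\bf 20} (2009) 65--71.

\bibitem{La}
B.A. Lando, ``Jacobi's bound for the order of systems of first order
differential equations'', {\sl Trans. Amer. Math. Soc.} {\bf 152} (1970)
119--135.

\bibitem{LMMMR1}
M. de Le\'on, J. Mar\'\i n-Solano, J.C. Marrero, M.C. Mu\~noz-Lecanda,
N. Rom\'an-Roy, ``Singular Lagrangian systems on jet bundles'', {\sl Fortschr.
Phys.} {\bf 50} (2002) 105--169.

\bibitem{LMMMR2}
M. de Le\'on, J. Mar\'\i n-Solano, J.C. Marrero, M.C. Mu\~noz-Lecanda,
N. Rom\'an-Roy, ``Pre-multisymplectic constraint algorithm for field
theories'', {\sl Int. J. Geom. Methods Mod. Phys.} {\bf 2} (2005) 839--871.

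\bibitem{LP}
S. Lyakhovich, D. Piontkovski, ``Degree of freedom count in linear gauge
invariant PDE systems'', arXiv:2501.16042.

\bibitem{Ol}
F. Ollivier, ``Jacobi's bound: Jacobi's results translated in K\H onig's,
Egerv\'ary's and Ritt's mathematical languages'', {\sl Appl. Algebra Engrg.
Comm. Comput.} {\bf 34} (2023); arXiv:2109.03620.

\bibitem{Ov}
P.J. Olver, {\sl Applications of Lie Groups to Differential Equations}, 2nd
ed., Springer, New York, 1993.

\bibitem{Pr}
J.D. Pryce, ``A simple structural analysis method for DAEs'', {\sl BIT}
{\bf 41} (2001) 364--394.

\bibitem{Ri1}
J.F. Ritt, ``Jacobi's problem on the order of a system of differential
equations'', {\sl Ann. of Math.} {\bf 36} (1935) 303--312.

\bibitem{Ri2}
J.F. Ritt, {\sl Differential Algebra}, Amer. Math. Soc., New York, 1950.

\bibitem{ST}
W.M. Seiler, R.W. Tucker, ``Involution and constrained dynamics I: the Dirac
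approach'', {\sl J. Phys. A} {\bf 28} (1995) 4431--4451.

\bibitem{To}
J.S. Tomasovic, {\sl A generalized Jacobi conjecture for arbitrary systems of
algebraic differential equations}, Ph.D. thesis, Columbia University, 1976.

\bibitem{Tr}
M. Tressl, ``A structure theorem for differential algebras'', {\sl Banach
Center Publ.} {\bf 58} (2002) 201--206.

\end{thebibliography}

\end{document}
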